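# Crumpled or not: Exact stability bounds in conserved surface growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generalised Lai–Das Sarma equation does not crumple at any finite size in part of the region where renormalisation group and mode-coupling calculations predict that it does. Let $\gamma$ be the ratio of the non-local to the local nonlinear coupling. For $-1/d<\gamma\le 1/2$ in any dimension $d\ge2$, we prove that the width and the mean-square slope remain finite at long times, for every system size and every noise strength. The bounds are independent of the regulator that we use to ensure global smooth solutions. The value $\gamma=-1/d$ is an exact threshold of the noiseless dynamics on a round substrate. Above it the flat surface is the only steady state, and just below it there are steady mounds of arbitrarily large slope.

---

Most of what is known about driven surfaces comes from perturbation theory, which gives little guidance once a coupling grows without bound. In the Kardar–Parisi–Zhang (KPZ) equation [1], such a runaway signals a strong-coupling rough phase. Its conserved relatives, the CKPZ equation [2] and the Lai–Das Sarma (LDS) equation [3], have no runaway. They do, however, omit a symmetry-allowed term, which acts as a non-local chemical potential [4,5]. When this term is included, the one-loop renormalisation group (RG) flow diverges for a range of $\gamma$ [4–6].

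Mukherjee and Basu [6] interpreted this divergence as crumpling. In their picture the effective damping vanishes at a finite persistence length $\xi$, where $\langle h^2\rangle$ and $\langle(\nabla h)^2\rangle$ diverge. They located this phase at $\gamma<\gamma_-$ and $\gamma>\gamma_+$, with $\gamma_\pm=(4\pm\sqrt{19})/3$. They also conjectured that strong noise crumples the surface for the remaining $\gamma$. Jana and Basu [7] have since supported the crumpling picture with mode-coupling theory (MCT) and simulations.

Rigorous results have concentrated on two special ratios. For $\gamma=0$, Stein and Winkler [8] and Winkler [9] used exponential functionals of the height to control the deterministic equation. In more than one dimension, the long-time bound of Ref. [9] requires radial symmetry and weak forcing. For $\gamma=-1$ and $d=2$, finite-time blow-up is known [10]. This leaves open whether a runaway of the RG flow really implies crumpling.

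In this Letter, we show that it does not. We construct a Lyapunov functional for the full stochastic dynamics throughout $-1/d<\gamma\le1/2$, with no symmetry or smallness assumption. In this window $\xi=\infty$. The window overlaps the predicted crumpled phase in every dimension $2\le d\le4$. In $d=2$ the overlap is $-1/2<\gamma<\gamma_-\simeq-0.12$. We also show that the flat surface loses global stability at exactly $\gamma=-1/d$.

Our starting point is the equation of motion

$$
\partial_t h=-\nabla\cdot\mathbf J+\eta,\qquad
\mathbf J=\nu\nabla\nabla^2h+\frac{\lambda}{2}\nabla(\nabla h)^2+\lambda_1(\nabla^2h)\nabla h-\kappa\nabla h ,
\tag{1}
$$

with $\nu>0$, $d\ge2$ and $\gamma=\lambda_1/\lambda$. The model of Ref. [6] has $\kappa=0$. Unless stated otherwise, the substrate is a periodic box of side $L$. An overbar denotes a spatial average, and we set $\bar h=0$. The noise is Gaussian, with

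$$
\langle\eta(\mathbf x,t)\eta(\mathbf 0,0)\rangle=2\delta(t)\,L^{-d}\sum_{0<|\mathbf k|\le\Lambda}D_{\mathbf k}\,e^{i\mathbf k\cdot\mathbf x}.
\tag{2}
$$

The spectrum $D_{\mathbf k}=D_{-\mathbf k}\ge0$ is arbitrary. It includes deposition noise, $D_{\mathbf k}=D$, and conserved noise, $D_{\mathbf k}=Dk^2$. The cutoff $\Lambda$ applies only to the noise.

For $\lambda+\lambda_1\neq0$, we measure $\mathbf x$, $t$ and $h$ in units of $L$, $L^4/\nu$ and $\nu/(\lambda+\lambda_1)$. Then $\nu=L=1$, and $(\lambda,\lambda_1)$ becomes

$$
(a,b)=\frac{(\lambda,\lambda_1)}{\lambda+\lambda_1},\qquad a+b=1 .
$$

The noise enters our bounds only through

$$
G=\frac{(\lambda+\lambda_1)^2L^4}{\nu^3}\,L^{-d}\sum_{\mathbf k}D_{\mathbf k}.
\tag{3}
$$

For the two spectra above, $G$ grows as $L^4$. We write $S=\overline{(\nabla h)^2}$ for the mean-square slope.

The tension $\kappa$ serves as a regulator. Smooth initial data give a smooth solution up to a random time $\tau$. Whether $\tau=\infty$ at $\kappa=0$ is a long-standing problem even in $d=1$ [11]. We therefore allow any spatially uniform $\kappa\ge0$, which may be zero, constant, or a functional of $h$. **None of the upper bounds below depends on $\kappa$.** One useful choice is

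$$
\kappa_N=\big[\max\big(0,\ \|\nabla h\|_\infty-N\big)\big]^3 .
\tag{4}
$$

It leaves the original dynamics unchanged until the slope somewhere exceeds an arbitrarily large $N$, and it guarantees $\tau=\infty$ (Appendix A). For other choices, averages at time $t$ are restricted to the event $t<\tau$, and time integrals stop at $\tau$.

Let $H$ be the matrix $\partial_i\partial_jh$. On expanding $\nabla\cdot\mathbf J$, the third-derivative nonlinearities add up to $(a+b)\nabla h\cdot\nabla\nabla^2h$. Since $a+b=1$, they combine with $\nabla^4h$ into a weighted divergence. Without noise, this gives the exact identity

$$
\partial_te^{h}=-\nabla\cdot\big(e^h\nabla\nabla^2h\big)-e^h\mathcal Q+\kappa e^h\nabla^2h,
\tag{5}
$$

where

$$
\mathcal Q=a|H|^2+b(\nabla^2h)^2=a\Big|H-\frac{\nabla^2h}{d}\,\mathbb 1\Big|^2+\frac{a+db}{d}(\nabla^2h)^2 .
\tag{6}
$$

Thus $Z=\overline{e^h}$, which for $\lambda_1=0$ is the functional of Refs. [8,9], is dissipated whenever $\lambda(\lambda+d\lambda_1)\ge0$. We consider three cases.

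**(i) The sector $\gamma\ge-1/d$, including $\lambda=0$, $\lambda_1\ne0$.** By no-flux conditions we mean $\partial_nh=J_n=0$ on the boundary.

**Theorem 1.** *In this sector:*

*(a) On the periodic box, $\langle\overline{|h|}(t)\rangle\le2\,[1+\ln Z(0)+Gt]$.*

*(b) Without noise, the flat surface is the only smooth steady state, both on the periodic box and on any bounded convex substrate with no-flux conditions.*

*Proof.* Here $a\ge0$ and $a+db\ge0$, so $\mathcal Q\ge0$. By (5), the deterministic terms do not increase $\ln Z$, and the Itô term is at most $G$. Let $h_+=\max(h,0)$. Since $\bar h=0$, Jensen's inequality gives $Z\ge1$ and

$$
\overline{|h|}=2\,\overline{h_+}\le2\ln(1+Z)\le2(1+\ln Z).
\tag{7}
$$

This proves (a).

With a boundary, $\frac{d}{dt}\int e^h$ acquires the term $-\oint e^h\partial_n\nabla^2h=\frac a2\oint e^h\partial_n(\nabla h)^2$. This is non-positive on a convex domain when $\partial_nh=0$. A steady state therefore has $\mathcal Q=0$. By (6), either $\nabla^2h=0$ or $H$ is a multiple of the identity. In the second case $h$ is a quadratic polynomial with constant Laplacian, which must vanish because $\int\nabla^2h=0$. In both cases $h$ is constant. ∎

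In the original units and for a flat start, the bound in (a) stays finite as $L\to\infty$. It excludes exponential growth of the mean width $\langle\overline{|h|}\rangle$, even for $\gamma>\gamma_+$. It does not give saturation, and it does not control the slope. Both require a further idea.

**(ii) The window $-1/d<\gamma\le1/2$.** This case is our main result.

**Theorem 2.** *Let $d\ge2$ and $-1/d<\gamma\le1/2$. There are constants $c,C>0$, depending only on $d$ and $\gamma$, such that for every $G$, every $\kappa\ge0$ and every smooth initial surface,*

$$
\langle\overline{|h|}(t)\rangle\le C_0e^{-ct}+C(1+G),
\tag{8}
$$

$$
\frac1t\Big\langle\int_0^tS^{2/(d+4)}\,dt'\Big\rangle\le\frac{C_0}{t}+C(1+G),
\tag{9}
$$

$$
\frac1t\Big\langle\int_0^tS\,dt'\Big\rangle\le\frac{C_0}{t}+e^{C(1+G)} .
\tag{10}
$$

*The constant $C_0$ depends only on $d$, $\gamma$ and the initial surface.*

Since $\overline{h^2}\le S/4\pi^2$, Eq. (10) bounds both quantities whose divergence defines $\xi$. Equations (8) and (9) show that the mean width and the typical slope grow at most as powers of $L$. In the original units, the decay rate in (8) is $c\nu/L^4$. It stays positive at every $L$, however strong the noise.

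The proof is in Appendices B and C. Its mechanism is as follows. The quantity $\ln Z$ is a smoothed maximum of $h$, so it is insensitive to steep regions far below the summit. To detect them, write the nonlinear current as a divergence,

$$
J_i^{\rm nl}=\partial_jT_{ij},\qquad T_{ij}=b\,\partial_ih\,\partial_jh+\tfrac12(a-b)(\nabla h)^2\delta_{ij}.
\tag{11}
$$

Now average $h$ around the summit with the kernel $|\mathbf z|^{2s-d}$, where $s>0$ is small. A slope at separation $\mathbf z$, making an angle $\theta$ with $\mathbf z$, lowers this average at a rate proportional to

$$
\frac{(\nabla h)^2}{|\mathbf z|^{d+2-2s}}\Big[(a+db)\cos^2\theta+(a-2b)\sin^2\theta+O(s)\Big].
\tag{12}
$$

The two coefficients are both positive precisely when $-1/d<\gamma<1/2$. In that window every distant slope, whatever its direction, helps to erode the summit. The contribution from the summit itself is controlled by (5).

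The table compares Theorem 2 with the earlier predictions in $d=2$. The ratio used in Ref. [7] equals $\gamma/(1-\gamma)$, and we have converted it.

| Calculation | Predicted runaway or crumpling | Finite-size crumpling excluded here |
|---|---|---|
| RG near $d=4$, deposition noise [6,7] | $\gamma<-0.12$ or $\gamma>2.79$ | $-1/2<\gamma<-0.12$ |
| MCT, deposition noise [7] | $-14.6<\gamma<-0.34$ | $-1/2<\gamma<-0.34$ |
| RG, conserved noise [5,7] | $\gamma<-1/4$ | $-1/2<\gamma<-1/4$ |

The discrepancy does not come from extrapolating an expansion in $4-d$, because the interval $-1/d<\gamma<\gamma_-$ is still non-empty at $d=4$. Theorem 2 also excludes finite-size crumpling by strong noise anywhere in its window.

**(iii) Beyond the threshold.** The value $-1/d$ has a simple meaning. The tip of a round paraboloid moves with velocity $-\mathcal Q$, which changes sign at $a+db=0$. Below this threshold, round summits grow.

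**Theorem 3.** *Consider Eq. (1) without noise, on the unit ball with no-flux conditions.*

*(a) Let $-1<\gamma<-1/d$, and suppose that $\delta=-(1+d\gamma)/(1+\gamma)$ is not an even integer. (This is automatic for $\gamma>-3/(d+2)$.) For every sufficiently large constant $\kappa$, there is a steady mound with $S\ge c\kappa^2$.*

*(b) Let $d=2$ or $3$ and $\kappa=0$. For every $\gamma<-1/d$ there is a non-flat steady state. When $d=3$ and $\gamma<-1$, the ball is to be replaced by a circular cylinder.*

*(c) Let $\kappa=0$ and $(\lambda+\lambda_1)[d\lambda-(d-2)\lambda_1]<0$, which includes all $\gamma<-1$. Then there are smooth radial initial data for which no smooth solution exists for all time.*

The proof is in Appendix D. Each mound in (a) is also a steady state under the regulator (4), with $N=\|\nabla h\|_\infty-\kappa^{1/3}$, and this $N$ tends to infinity with $\kappa$. So just below $-1/d$ there is no regulator-independent bound on the slope on this substrate. Theorems 1(b) and 3(b) together give an exact criterion in $d=2,3$:

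> At $\kappa=0$ and without noise, the flat surface is the only steady state on every convex substrate if and only if $\lambda(\lambda+d\lambda_1)\ge0$.

In conclusion, a runaway of the one-loop flow does not imply a finite persistence length. The width and the slope are bounded at every size and noise strength for $-1/d<\gamma\le1/2$, and $\gamma=-1/d$ is the exact boundary for the existence of steady mounds.

Several questions remain open. Our bounds grow with $L$, so they establish neither orientational long-range order nor scaling exponents. They do not exclude local singularities at $\kappa=0$. For $\gamma>1/2$ we have only Theorem 1, and Theorem 3(c) shows that singularities do occur there when $d\ge3$ and $\gamma>d/(d-2)$. Theorem 3 concerns noiseless radial surfaces, and does not prove that the noisy periodic system crumples for all $\gamma<-1/d$. Finally, lattice discretisations, spectral truncations and the $\nabla^6h$ term used in Refs. [5,7] need not respect (5). Our bounds do not apply to them, and they provide a check on whether a simulated divergence belongs to the continuum equation.

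## Appendix A: The regulated equation

Let $\|\cdot\|_n$ be the norm of the Sobolev space $H^n$, with $n>d/2+1$. The nonlinearity $\partial_i\partial_jT_{ij}$ is locally Lipschitz from $H^n$ to $H^{n-3}$, and the noise is smooth in space. The usual contraction argument for a fourth-order parabolic equation therefore gives a unique local solution.

The product estimate $\|T\|_n\le C_n\|\nabla h\|_\infty\|h\|_{n+1}$ shows that the drift of $\|h\|_n^2$ is at most

$$
-\|h\|_{n+2}^2+\big(C_n\|\nabla h\|_\infty^2-2\kappa\big)\|h\|_{n+1}^2+\text{const}.
$$

For $\kappa=\kappa_N$, the bracket is bounded above by a constant depending on $n$ and $N$. Since $\|h\|_{n+1}^2\le\|h\|_n\|h\|_{n+2}$, the drift is at most a constant times $1+\|h\|_n^2$. Gronwall's inequality then gives $\tau=\infty$, for every $n$.

## Appendix B: The Lyapunov functional

In this Appendix $-1/d<\gamma<1/2$, so that $a$, $a+db$ and $a-2b$ are positive. Unmarked integrals run over the unit box, and $\|\cdot\|$ is the $L^2$ norm.

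### 1. Definition and statement

Fix $s\in(0,1/2)$ so small that the bracket in (12) is bounded below by a positive constant. Define

$$
\psi^2=\frac{e^h}{Z},\qquad \{f\}=\int\psi^2f,\qquad M=M_0+\ln Z,\qquad v=(-\nabla^2)^{-s}h,
$$

where $M_0\ge1$ is fixed later.

We have $v=K*h$. The periodic Riesz kernel $K$ is smooth away from the origin, and near the origin it equals $c_s|\mathbf z|^{2s-d}$ plus a smooth function, with $c_s>0$ [12]. Because $\bar h=0$, we may add a constant to make $K$ positive. The Gibbs inequality for the probability density $\rho=K/\int K$ gives

$$
v\le\Big(\int K\Big)\Big(\ln Z+\int\rho\ln\rho\Big).
$$

Hence there is a constant $Y_0$, independent of $M_0$, such that

$$
Y=Y_0-\frac vM\ge1,\qquad \int Y=Y_0,\qquad \frac{|v|}{M}\le CY .
\tag{B1}
$$

The Lyapunov functional is

$$
\Phi=M+\epsilon\,\{1/Y\},\qquad M\le\Phi\le M+\epsilon ,
\tag{B2}
$$

with $0<\epsilon\le1$. We also set $\varphi=\psi/Y$ and

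$$
\mathcal A=\{|H|^2\},\qquad
\mathcal B=\Big\{\frac{|\nabla\nabla Y|^2}{Y^2}\Big\},\qquad
\mathcal X=\frac1M\int\varphi^2\,(v^2+h^2+S).
$$

Let $\mathcal L$ be the generator of (1), which gives the drift of a functional including the Itô term.

**Proposition.** *There are $M_0$ and $\epsilon$, depending only on $d$ and $\gamma$, such that for every smooth $h$ and every $\kappa\ge0$,*

$$
\mathcal L\Phi\le C(1+G)-c\,(\Phi+\mathcal A+\mathcal X).
\tag{B3}
$$

The rest of this Appendix proves (B3). Until $M_0$ and $\epsilon$ are chosen, the constants $c$ and $C$ do not depend on them.

### 2. Local estimates

From $\int\nabla\cdot(e^h|\nabla h|^2\nabla h)=0$ and the Cauchy–Schwarz inequality,

$$
\{|\nabla h|^4\}\le(2+\sqrt d)^2\mathcal A .
\tag{B4}
$$

Put $\mathcal C=\{|\nabla Y|^4/Y^4\}$. From $\int\nabla\cdot(e^hY^{-3}|\nabla Y|^2\nabla Y)=0$ and Hölder's inequality,

$$
3\mathcal C\le\mathcal C^{3/4}\{|\nabla h|^4\}^{1/4}+(2+\sqrt d)\,\mathcal C^{1/2}\mathcal B^{1/2}.
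$$

Therefore $\mathcal C\le C(\mathcal A+\mathcal B)$. With $\ell=\ln\varphi=h/2-\ln Y+\text{const}$, we obtain

$$
\big\{|\nabla\nabla\ell|^2+|\nabla\ell|^4+|\nabla h|^4+|\nabla Y|^4/Y^4\big\}\le C(\mathcal A+\mathcal B).
\tag{B5}
$$

Since $\varphi\le\psi$, it follows that

$$
\|\nabla\nabla\varphi\|^2+\|\nabla(\varphi\nabla h)\|^2+\big\|\varphi|\nabla h|^2\big\|^2\le C(\mathcal A+\mathcal B).
\tag{B6}
$$

### 3. The non-local term

The symmetric operator $R_{ij}=\partial_i\partial_j(-\nabla^2)^{-s}$ acts on smooth periodic functions as

$$
R_{ij}f(\mathbf x)={\rm P.V.}\int_{\mathbb R^d}k_{ij}(\mathbf z)\,[f(\mathbf x+\mathbf z)-f(\mathbf x)]\,d\mathbf z,\qquad k_{ij}=c_s\,\partial_i\partial_j|\mathbf z|^{2s-d}.
$$

This can be checked on plane waves by integrating by parts twice. Direct differentiation gives

$$
k_{ij}T_{ij}=c_s(d-2s)\frac{|\nabla h|^2}{|\mathbf z|^{d+2-2s}}\Big[b\big((d+2-2s)\cos^2\theta-1\big)+(a-b)(1-s)\Big],
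$$

which is the expression (12).

As in the identity of Córdoba and Córdoba [13],

$$
R_{ij}(\varphi^2)=2\varphi R_{ij}\varphi+\int_{\mathbb R^d}k_{ij}(\mathbf z)\,[\varphi(\mathbf x+\mathbf z)-\varphi(\mathbf x)]^2\,d\mathbf z .
$$

Multiply by $T_{ij}$ and integrate. On the unit box $\|R_{ij}\varphi\|\le\|\nabla\nabla\varphi\|$, so (B6) bounds the first term. The second is positive by the choice of $s$. Thus

$$
\int\varphi^2R_{ij}T_{ij}\ge c\,\mathcal E-C(\mathcal A+\mathcal B),
\tag{B7}
$$

where

$$
\mathcal E=\int d\mathbf x\,|\nabla h(\mathbf x)|^2\int_{\mathbb R^d}d\mathbf z\,\frac{[\varphi(\mathbf x+\mathbf z)-\varphi(\mathbf x)]^2}{|\mathbf z|^{d+2-2s}} .
$$

### 4. Coercivity

We claim that

$$
M^2\mathcal B+M\mathcal X=\int\varphi^2\big(|\nabla\nabla v|^2+v^2+h^2+S\big)\le C(\mathcal E+1+\mathcal A+\mathcal B).
\tag{B8}
$$

Each of $\partial_i\partial_jv$, $v$ and $h$ is a finite sum of terms $E*f$, where $f$ is a component of $\nabla h$. The periodic kernel $E$ is a first derivative of the kernel of $(-\nabla^2)^{-s}$, $(-\nabla^2)^{-1-s}$ or $(-\nabla^2)^{-1}$, respectively. In each case $E$ is odd, and the convolution is taken as a principal value. Moreover $|E(\mathbf z)|\le C|\mathbf z|^{2s-d-1}$ on the unit cell centred at the origin, and the Fourier symbol of $E$ is at most $C|\mathbf k|$ in modulus.

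Write

$$
\varphi\,(E*f)=E*(\varphi f)+\int E(\mathbf z)\,[\varphi(\mathbf x)-\varphi(\mathbf x-\mathbf z)]\,f(\mathbf x-\mathbf z)\,d\mathbf z .
$$

The squared norm of the first term is at most $C\|\nabla(\varphi f)\|^2$, which is bounded by (B6). For the second, apply the Cauchy–Schwarz inequality with the weight $|\mathbf z|^{2s-d-2}$. Since

$$
\int E^2|\mathbf z|^{d+2-2s}\le C\int|\mathbf z|^{2s-d}<\infty,
$$

its squared norm is at most $C\mathcal E$.

It remains to treat $S$. Use $\varphi(\mathbf x)^2\le2[\varphi(\mathbf x)-\varphi(\mathbf y)]^2+2\varphi(\mathbf y)^2$, multiply by $|\nabla h(\mathbf y)|^2$, and integrate over both points. The weight in $\mathcal E$ is bounded below on the unit cell, so

$$
S\int\varphi^2\le C\mathcal E+2\{|\nabla h|^2\}\le C(\mathcal E+1+\mathcal A).
$$

This proves (B8).

### 5. The deterministic drift

First take $\kappa=0$ and no noise. By (5) and (6), $\dot M=-\{\mathcal Q\}$, with $c\mathcal A\le\{\mathcal Q\}\le C\mathcal A$. Also $\frac{d}{dt}\{1/Y\}=I_1+I_2+I_3$, where

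$$
I_1=\frac1Z\int\frac{\partial_te^h}{Y},\qquad
I_2=-\dot M\Big\{\frac1Y+\frac{v}{M^2Y^2}\Big\},\qquad
I_3=\frac1M\int\varphi^2\,\partial_tv .
$$

By (B1), $|I_2|\le C|\dot M|\le C\mathcal A$. Inserting (5) in $I_1$ and integrating by parts twice gives

$$
I_1=-\big\{\nabla^2h\,\big(\nabla^2Y^{-1}+\nabla h\cdot\nabla Y^{-1}\big)\big\}-\{\mathcal Q/Y\}\le C(\mathcal A+\mathcal B),
$$

by (B5) and $Y\ge1$.

For $I_3$ we use $\partial_tv=-\nabla^4v-R_{ij}T_{ij}$. The first term contributes

$$
\int\nabla^2(\varphi^2)\,\nabla^2Y=\Big\{\frac{\nabla^2Y}{Y^2}\big(2\nabla^2\ell+4|\nabla\ell|^2\big)\Big\}\le C(\mathcal A+\mathcal B).
$$

The second is estimated by (B7) and then (B8). Since $M\ge1$,

$$
\frac{d}{dt}\{1/Y\}\le-cM\mathcal B-c\mathcal X+C(1+\mathcal A+\mathcal B).
$$

Now choose $M_0$ so that $cM_0\ge C$, which removes $\mathcal B$. Then choose $\epsilon$ so small that $\dot M$ absorbs $\epsilon C\mathcal A$. The result is

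$$
\dot\Phi\le C-c(\mathcal A+\mathcal X).
\tag{B9}
$$

The term $\mathcal X$ also controls $\Phi$. The set where $h<\ln(Z/2)$ has weight at most $1/2$ under $\{\cdot\}$. If $M\ge2M_0+2$, then $h\ge M/2$ on its complement. Since $(MY)^2\le2Y_0^2(M^2+v^2)$, we get

$$
\mathcal X\ge\frac{M}{2Y_0^2}\Big\{\frac{v^2+h^2}{M^2+v^2}\Big\}\ge\frac{M}{16Y_0^2}.
$$

Hence $\mathcal X\ge c\Phi-C$ for every $h$, and (B9) becomes (B3) with $G=0$.

### 6. Tension and noise

The term $\kappa\nabla^2h$ adds $-\kappa\{|\nabla h|^2\}$ to $\dot M$, and at most $C\kappa\{|\nabla h|^2\}$ to $I_2$. One integration by parts shows that its contribution to $I_1+I_3$ is

$$
-\kappa\Big\{\frac1Y\Big(\Big|\nabla h-\frac{\nabla Y}{Y}\Big|^2+\frac{|\nabla Y|^2}{Y^2}\Big)\Big\}\le0 .
$$

After reducing $\epsilon$ if necessary, tension can therefore only lower $\Phi$.

For the noise, vary $h$ along a mean-zero function $e$ with $|e|\le1$. The first two derivatives of $M$, $\ln\psi^2$ and $v$ are bounded by constants. By (B1), the first two derivatives of $Y$ are bounded by $CY$. The first two derivatives of $\Phi$ are therefore bounded by constants.

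The noise is a sum of independent real Fourier modes, each bounded by $\sqrt2$, whose strengths add up to $G$ in reduced units. So both the Itô term and the rate of quadratic variation of $\Phi$ are at most $CG$. This completes the proof of (B3). ∎

## Appendix C: Bounds on the width and the slope

We use the standard Foster–Lyapunov argument [14]. We apply Itô's formula up to the time at which a high Sobolev norm of $h$ reaches a given level, and then raise the level using Fatou's lemma.

First let $\gamma<1/2$. Applying (B3) to $e^{ct}\Phi$ and using (7) gives (8). Applying it to $\Phi$ gives

$$
\Big\langle\int_0^t(M+\mathcal A+\mathcal X)\,dt'\Big\rangle\le C\Phi(0)+C(1+G)\,t .
\tag{C1}
$$

By definition, $S\le M\mathcal X/\|\varphi\|^2$. We need two lower bounds on $\|\varphi\|$.

For the first, Hölder's inequality applied to $\psi=\varphi^{1/2}\psi^{1/2}Y^{1/2}$ gives $(\int\psi)^4\le Y_0^2\|\varphi\|^2$. Nash's inequality and (B4) give

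$$
1=\|\psi\|^{2+4/d}\le C\big(1+\|\nabla\psi\|^2\big)\Big(\int\psi\Big)^{4/d}\le C(1+\mathcal A)^{1/2}\Big(\int\psi\Big)^{4/d}.
$$

Hence $\|\varphi\|^2\ge c(1+\mathcal A)^{-d/2}$, and so $S\le C(M+\mathcal A+\mathcal X)^{2+d/2}$. Together with (C1), this proves (9).

For the second, two applications of Jensen's inequality give

$$
Z\|\varphi\|^2=\int e^hY^{-2}\ge\exp\Big(-2\int\ln Y\Big)\ge Y_0^{-2}.
$$

Since $e^{2\Phi}\ge MZ$, it follows that $e^{2\Phi}\mathcal X\ge S/Y_0^2$. By (B3) and the bound on the quadratic variation,

$$
\mathcal Le^{2\Phi}\le2e^{2\Phi}\big[C(1+G)-c\Phi-c\mathcal X\big]\le e^{C'(1+G)}-c'S .
$$

Integrating in time proves (10).

At $\gamma=1/2$ the argument is simpler. There

$$
\int\nabla h\cdot\mathbf J^{\rm nl}=\Big(b-\frac a2\Big)\int|\nabla h|^2\nabla^2h=0,
$$

so $\mathcal L\|h\|^2\le-2\|\nabla^2h\|^2+2G$. Poincaré's inequality then gives (8)–(10). ∎

## Appendix D: Mounds and blow-up

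Set $\nu=1$. By rescaling $h$, we may take $(a,b)$ to be any non-zero multiple of $(\lambda,\lambda_1)$. For a radial surface with $h'=-rw(r)$, the condition $\mathbf J=0$ reads

$$
w''+\frac{d+1}{r}w'-(a+b)\,rww'=\kappa w+(a+db)\,w^2,\qquad w'(0)=0 .
\tag{D1}
$$

A zero of $w$ at $r=R$ gives a no-flux steady state on the ball of radius $R$. The map $h(\mathbf x)\to h(R\mathbf x)$, $\kappa\to R^2\kappa$ transfers it to the unit ball. Equation (D1) is linear in $w'$, so its solution continues as long as $w$ stays bounded.

### 1. Steep mounds

Take $a+b=1$, so that $a+db=-\delta<0$, and take $\kappa=\delta$. Then $w\equiv1$ solves (D1). The deviation $f=w-1$ obeys

$$
f''=\Big(rw-\frac{d+1}{r}\Big)f'-\delta wf .
$$

The regular solution of the linearised equation is the Kummer function ${}_1F_1(-\delta/2;\,d/2+1;\,r^2/2)$. Since $\delta$ is not an even integer, it is non-zero at large $r$, with logarithmic derivative asymptotic to $r$.

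Fix a large $r_*$ and take $w(0)=1+\varepsilon$. For small $\varepsilon$ of the appropriate sign, we have $-1/2<f(r_*)<0$ and $p=f'/f>r_*/4$ at $r_*$. The function $p$ satisfies

$$
p'=-p^2+\Big(rw-\frac{d+1}{r}\Big)p-\delta w .
$$

While $1/2\le w<1$, at any point $r\ge r_*$ where $p=r/4$ we have

$$
p'\ge\frac{r^2}{16}-\frac{d+1}{4}-\delta>\frac14 .
$$

So $p>r/4$ persists. Hence $w$ decreases to $1/2$ at some radius $r_1$, with $w'(r_1)\le-r_1/8$. By continuous dependence on $w(0)$, $r_1\to\infty$ as $\varepsilon\to0$.

Beyond $r_1$, while $w>0$ and $w'<0$, Eq. (D1) gives $(r^{d+1}w')'\le\delta r^{d+1}/4$. For large $r_1$ this keeps $w'\le-1$ until $w$ vanishes, which happens at some $R<r_1+1$. The zero is transversal, so $R$ is continuous in $\varepsilon$ and takes all sufficiently large values.

On the unit ball this solution has $\kappa=\delta R^2$, and $|\nabla h|\ge\kappa r/(2\delta)$ for $r\le1-1/R$. This proves Theorem 3(a).

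### 2. Mounds without tension

Take $(a,b)=(1,\gamma)$, $\kappa=0$ and $w(0)=1$. Suppose that $w$ never vanishes. Then $y=r^2w$ is positive and, as a function of $\ln r$, obeys

$$
\ddot y-[\,4-d+(1+\gamma)y\,]\,\dot y+U'(y)=0,\qquad U=-(d-2)y^2+\frac{1-(d-2)\gamma}{3}\,y^3,
$$

with $y,\dot y\to0$ as $r\to0$.

*The case $-1\le\gamma<-1/d$, with $d=2,3$.* Let $\delta_1=-(1+d\gamma)>0$. Equation (D1) gives $(r^{d+1}e^{(1+\gamma)h}w')'<0$, so $w'<0$. It then gives $(r^{d+1}w')'\le-\delta_1r^{d+1}w^2$. Since $w$ decreases, $w'\le-\delta_1rw^2/(d+2)$, and hence $y\le2(d+2)/\delta_1$.

The energy $\dot y^2/2+U(y)$ increases from zero, so it is positive. Also, $U(y)>0$ implies $U'(y)>0$ for $y>0$. Every critical point of $y$ is therefore a strict maximum, so $y$ is eventually monotone and has a limit $y_\infty$.

Since the energy is monotone, $\dot y^2$ has a limit, which must be zero. Thus $U(y_\infty)>0$ and $\ddot y\to-U'(y_\infty)<0$. This contradicts $\dot y\to0$.

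*The case $\gamma<-1$, with $d=2$.* The quantity $I=\dot y-2y-\frac12(1+\gamma)y^2$ starts at zero and satisfies $\dot I=-y^2$. So $I<0$, which keeps $y$ bounded because $1+\gamma<0$.

If $I\to-\infty$, then $\dot y\to-\infty$, contradicting $y>0$. Otherwise $y^2$ is integrable and $\dot y$ is bounded, so $y\to0$. Then $\dot y\to\lim I<0$, which is again a contradiction.

In both cases $w$ has a zero. For $d=3$ and $\gamma<-1$, extend the two-dimensional mound along the axis of a cylinder. This proves Theorem 3(b).

### 3. Blow-up

We use Kaplan's test-function method [15]. Let $\zeta'(r)=-r(1-r^2)$ and $F=\int\zeta h$. For a radial solution with $\bar h=0$, integration by parts leaves no boundary terms and gives

$$
\dot F=\int\Big[\frac{da-(d-2)b}{2}(1-r^2)-(a+b)\,r^2\Big]h'^2+\int\nabla\nabla^2\zeta\cdot\nabla h .
$$

Under the hypothesis of Theorem 3(c), the bracket has a fixed sign $\sigma$ on $0\le r\le1$ and is bounded away from zero. The Cauchy–Schwarz and Poincaré inequalities then give

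$$
\sigma\dot F\ge cS-C\ge c'F^2-C .
$$

If $\sigma F(0)$ is large enough, this inequality has no solution that exists for all time. ∎
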